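# Extended discovery reach for excited muons from quasi-real photons at the SPPC-based muon-proton colliders

Claude

*Autonomous unpublished manuscript*

## Abstract

We study resonant production of spin-1/2 excited muons on the quasi-real photons of the proton, $\mu\gamma\to\mu^\star\to\mu\gamma,\ \mu Z,\ \nu W$, at four SPPC-based muon-proton colliders. The signal and the irreducible background are obtained in closed form at leading order, and the photon flux cancels in their ratio. With the luminosities, mass window and $S/\sqrt B$ criterion of the best existing study, the $5\sigma$ limits for a compositeness scale $\Lambda=100$ TeV rise from 2.8, 3.9, 3.1 and 6.7 TeV to 5.8, 9.4, 8.1 and 15.1 TeV at $\sqrt s=10.3$, 14.3, 14.6 and 20.2 TeV. For $\Lambda=m_{\mu^\star}$ they rise from 6.6, 8.7, 7.2 and 11.1 TeV to 8.9, 12.3, 12.2 and 17.7 TeV. This criterion can be met by a fraction of an event, so we also apply an exact Poisson test with wider mass windows. For $\Lambda=m_{\mu^\star}$ this much stricter test still gives 6.7, 9.5, 8.6 and 14.1 TeV. For $\Lambda=100$ TeV it requires more than the nominal luminosity.

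## I. INTRODUCTION

The Standard Model (SM) does not explain why quarks and leptons come in three families. Composite models attribute this pattern to common constituents [1], and they predict excited states of the known fermions. The lightest excited leptons are usually taken to have spin and weak isospin 1/2, with magnetic couplings to the ordinary leptons suppressed by a compositeness scale $\Lambda$ [2,3].

No such state has been observed. For production by contact interactions with $\Lambda=m_{\mu^\star}$, CMS excludes excited muons below 3.8 TeV in the $\mu\gamma$ decay mode and below 5.7 TeV in the mode with a muon and two jets [4].

A muon-proton collider can produce the excited muon through its gauge couplings alone. Caliskan, Kara and Ozansoy found a discovery reach of up to 7.5 TeV at FCC-based machines [5]. At SPPC-based machines Caliskan found up to 11.1 TeV for $\Lambda=m_{\mu^\star}$ and 6.7 TeV for $\Lambda=100$ TeV [6]. To our knowledge these remain the best projections for this model at muon-proton colliders. Later studies with muon beams [7] concern contact interactions, which are different operators.

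References [5,6] use the subprocess $\mu q\to\mu\gamma q$ with a jet of $p_T>20$ GeV. This omits the events in which the proton stays intact or breaks up with little recoil. The importance of elastic production was shown by Hagiwara, Komamiya and Zeppenfeld [2]. The H1 search for excited electrons used an elastic event class and all three decay modes [8]. The relation between the photon flux and the proton structure functions is also known [9,10]. We apply these ideas to multi-TeV muon-proton collisions, derive closed expressions for the significance, and obtain higher mass limits. Our numbers follow from the displayed formulas, without simulation.

Section II lists the colliders. Section III gives the widths and the production cross section, and Section IV the signal and background analysis. The limits are collected in Section V.

## II. THE SPPC-BASED MUON-PROTON COLLIDERS

Four combinations of a muon ring with the Super Proton-Proton Collider (SPPC) were proposed in Ref. [11]. We use the energies and integrated luminosities $L$ of Ref. [6], with unpolarized beams.

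**Table I.** Collider parameters.

| Collider | $E_\mu$ (TeV) | $E_p$ (TeV) | $\sqrt s$ (TeV) | $L$ (fb$^{-1}$) |
|---|---|---|---|---|
| μ750-SPPC1 | 0.75 | 35.6 | 10.33 | 5.5 |
| μ750-SPPC2 | 0.75 | 68 | 14.28 | 12.5 |
| μ1500-SPPC1 | 1.5 | 35.6 | 14.61 | 4.9 |
| μ1500-SPPC2 | 1.5 | 68 | 20.2 | 42.8 |

## III. THE EXCITED MUONS

The interaction is [2,3]

$$
\mathcal L=\frac1{2\Lambda}\,\bar l^{\star}_R\,\sigma^{\mu\nu}\Big[fg\,\frac{\vec\tau}{2}\cdot\vec W_{\mu\nu}+f'g'\,\frac Y2B_{\mu\nu}\Big]l_L+\text{h.c.}\tag{1}
$$

We set $f=f'=1$, as in Ref. [6], and write $M=m_{\mu^\star}$. We take $\alpha=1/137.04$ and $s_W^2=1-c_W^2=0.23$, and drop terms of order $m_Z^2/M^2$. The widths for $\mu^\star\to\mu\gamma,\ \mu Z,\ \nu W$ are

$$
\Gamma_V=\frac{\alpha f_V^2M^3}{4\Lambda^2},\qquad f_\gamma^2=1,\quad f_Z^2=\frac{(1-2s_W^2)^2}{4s_W^2c_W^2},\quad f_W^2=\frac1{2s_W^2}.\tag{2}
$$

The total width is $\Gamma=\alpha FM^3/(4\Lambda^2)$, with $F=\sum_Vf_V^2=3.586$. The branching ratios are $R_\gamma=0.2789$, $R_Z=0.1148$ and $R_W=0.6063$. Since $\Gamma/M\le0.0066$ for $M\le\Lambda$, the production rate follows from the narrow-resonance formula

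$$
\hat\sigma(\mu\gamma\to\mu^\star)=\frac{8\pi^2\Gamma_\gamma}{M}\,\delta(\hat s-M^2).\tag{3}
$$

We keep photon virtualities $Q^2<Q_1^2=10^{3.5}\ \text{GeV}^2$, that is, $Q_1=56$ GeV. Experimentally this amounts to a veto on hard recoil jets, and the rate depends only logarithmically on the threshold.

Write the number of photons with momentum fraction $x=\hat s/s$ as $dn=(\alpha/\pi)\,\phi(x)\,dx/x$. Equation (3) of Ref. [10], at fixed $\alpha$ and up to terms of order $Q_1^2/M^2$, gives

$$
\phi(x)=\frac12\int_x^1\frac{d\xi}{\xi}\int_{Q^2_{\min}}^{Q_1^2}\frac{dQ^2}{Q^2}\Big[\Big(1+(1-z)^2+\frac{2x^2m_p^2}{Q^2}\Big)F_2(\xi,Q^2)-z^2F_L(\xi,Q^2)\Big],\tag{4}
$$

where $z=x/\xi$ and $Q^2_{\min}=x^2m_p^2/(1-z)$. Folding Eq. (3) with this flux, the number of excited muons produced is

$$
N_0=\frac{2\pi\alpha^2L}{\Lambda^2}\,\phi(x)=130.3\;\frac{L}{\text{fb}^{-1}}\Big(\frac{\text{TeV}}{\Lambda}\Big)^2\phi(x),\qquad x=\frac{M^2}{s}.\tag{5}
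$$

The normalization agrees with Ref. [10] after a factor $1/4$ for the coupling in Eq. (1) and $1/2$ for its single chirality.

**Elastic part.** With $\tau=Q^2/4m_p^2$, the elastic structure functions are

$$
F_2=\frac{G_E^2+\tau G_M^2}{1+\tau}\,\delta(1-\xi),\qquad F_L=\frac{G_E^2}{\tau}\,\delta(1-\xi).
$$

We use the dipole form $G_E=G_M/\mu_p=(1+v)^{-2}$, with $v=Q^2/(0.71\ \text{GeV}^2)$ and $\mu_p^2=7.80$. Then $\tau=\beta v$ with $\beta=0.2016$, and the lower limit is $v=a\equiv1.240\,x^2/(1-x)$. The form factors allow the upper limit to be sent to infinity, so

$$
\phi_{\rm el}=\int_a^\infty\frac{dv}{v(1+v)^4}\Big[(1-x)\Big(1-\frac av\Big)\frac{1+\mu_p^2\beta v}{1+\beta v}+\frac{\mu_p^2x^2}{2}\Big].\tag{6}
$$

Let $u=1/(1+a)$ and $r=(1-\beta)u/\beta$. Taking $1/(1+v)$ as the integration variable gives

$$
\begin{aligned}
I&\equiv\int_a^\infty\frac{dv}{v(1+v)^4}=-\ln(1-u)-u-\frac{u^2}2-\frac{u^3}3,\\
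J&\equiv\int_a^\infty\frac{dv}{(1+\beta v)(1+v)^4}=\frac{\beta^3}{(1-\beta)^4}\Big[\frac{r^3}3-\frac{r^2}2+r-\ln(1+r)\Big].
\end{aligned}
$$

An integration by parts gives $a\int_a^\infty dv\,v^{-2}(1+v)^{-4}=u^3-4aI$. Partial fractions in Eq. (6) then yield

$$
\phi_{\rm el}=(1-x)\Big\{(1+4a)I-u^3+(\mu_p^2-1)\beta\big[(1+a\beta)J-aI\big]\Big\}+\frac{\mu_p^2x^2}2\,I.\tag{7}
$$

For example, at $x=0.5$ one has $I=0.07426$, $J=0.0623$ and $\phi_{\rm el}=0.1005$.

**Inelastic part.** We retain only $\xi<0.75$ and the three decades $10^{0.5}<Q^2/\text{GeV}^2<10^{3.5}$. Table II gives $F_2$ from the ALLM97 fit to data [12] at the logarithmic midpoint of each decade. The mean of the three values lies above $3\xi(1-\xi)^4$.

**Table II.** $F_2(\xi,Q^2)$ from Eqs. (1)–(6) and Table 2 of Ref. [12].

| $\xi$ | 0.10 | 0.25 | 0.35 | 0.45 | 0.55 | 0.65 | 0.75 |
|---|---|---|---|---|---|---|---|
| $Q^2=10$ GeV$^2$ | 0.389 | 0.313 | 0.241 | 0.168 | 0.106 | 0.058 | 0.026 |
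| $Q^2=10^2$ GeV$^2$ | 0.405 | 0.282 | 0.202 | 0.128 | 0.068 | 0.029 | 0.009 |
| $Q^2=10^3$ GeV$^2$ | 0.357 | 0.221 | 0.159 | 0.100 | 0.052 | 0.021 | 0.005 |
| Mean | 0.384 | 0.272 | 0.201 | 0.132 | 0.075 | 0.036 | 0.013 |
| $3\xi(1-\xi)^4$ | 0.197 | 0.237 | 0.187 | 0.124 | 0.068 | 0.029 | 0.009 |

We replace the bracket in Eq. (4) by $3\xi(1-\xi)^4$ and integrate. Rounding the coefficient $\frac3{10}\ln10^3=2.07$ down, we obtain

$$
\phi_{\rm in}=2\big[(1-x)^5-4^{-5}\big]\quad(x<0.75),\qquad\phi_{\rm in}=0\quad(x\ge0.75).\tag{8}
$$

Equation (8) is an estimate, not a strict bound. It omits positive contributions from the $(1-z)^2$ and $m_p^2$ terms, the remaining phase space, the running of $\alpha$, and the excess visible in Table II. It also omits two negative ones. The term $F_L$ removes a few percent, and the limit $Q^2>Q^2_{\min}$ removes a fraction of about $0.2x^3/(1-x)$, or 5% at $x=0.5$. The dipole approximation affects $\phi_{\rm el}$ by up to 10% for $x\lesssim0.5$ [10]. We assign a 20% uncertainty to $\phi=\phi_{\rm el}+\phi_{\rm in}$.

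**Table III.** The photon flux from Eqs. (7) and (8).

| $x$ | $\phi_{\rm el}$ | $\phi$ | $x$ | $\phi_{\rm el}$ | $\phi$ |
|---|---|---|---|---|---|
| 0.10 | 1.934 | 3.113 | 0.50 | 0.1005 | 0.161 |
| 0.15 | 1.281 | 2.166 | 0.55 | 0.0615 | 0.0965 |
| 0.20 | 0.892 | 1.545 | 0.60 | 0.0353 | 0.0538 |
| 0.25 | 0.637 | 1.109 | 0.65 | 0.0187 | 0.0272 |
| 0.30 | 0.459 | 0.793 | 0.70 | 0.00894 | 0.0118 |
| 0.35 | 0.328 | 0.558 | 0.75 | 0.00377 | 0.00377 |
| 0.40 | 0.229 | 0.383 | 0.80 | 0.00133 | 0.00133 |
| 0.45 | 0.155 | 0.254 | | | |

Linear interpolation of $\ln\phi$ in Table III reproduces all the mass limits below to 0.1 TeV.

## IV. SIGNAL AND BACKGROUND ANALYSIS

Let $\theta$ be the angle between the incoming muon and the outgoing lepton in the $\mu\gamma$ rest frame, and let $y=(1-\cos\theta)/2$. For pair mass $m$, with pseudorapidities measured along the proton beam,

$$
p_T=m\sqrt{y(1-y)},\qquad\eta_{l,V}=\ln\frac{m}{2E_\mu}\mp\frac12\ln\frac{1-y}{y}.\tag{9}
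$$

At fixed mass, cuts on $p_T$ and $\eta$ are therefore cuts on the single variable $y$.

The incoming and outgoing leptons in the signal both have helicity $-1/2$. Total angular momentum 1/2 then fixes the helicity of each transverse boson. The angular distribution is proportional to $|d^{1/2}_{1/2,1/2}(\theta)|^2=1-y$, so its normalized form is $2(1-y)\,dy$.

The irreducible background is SM scattering $\mu\gamma\to lV$. At high energy and fixed angle, the Compton cross section and its electroweak analogues [13] are

$$
\frac{d\hat\sigma_V}{dy}=\frac{2\pi\alpha^2}{\hat s}\,\rho_V\Big[1-y+\frac1{1-y}\Big],\tag{10}
$$

where

$$
\rho_\gamma=1,\qquad\rho_Z=\frac{(\frac12-s_W^2)^2+s_W^4}{2s_W^2c_W^2}=0.355,\qquad\rho_W=\frac{(1-y)^2}{4s_W^2\,y^2}.
$$

For $y_1<y<y_2$, let $A$ be the signal acceptance and $(2\pi\alpha^2/\hat s)\,C_V$ the background cross section. Integration gives

$$
\begin{gathered}
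A=(1-y_1)^2-(1-y_2)^2,\qquad C_\gamma=\frac A2+\ln\frac{1-y_1}{1-y_2},\qquad C_Z=\rho_ZC_\gamma,\\
C_W=\frac1{4s_W^2}\Big[-\frac2y-4\ln y+3y-\frac{y^2}2\Big]_{y_1}^{y_2}.
\end{gathered}\tag{11}
$$

We use $Z\to q\bar q,\ e^+e^-,\ \mu^+\mu^-$ and $W\to q\bar q'$. The usable fractions are $\epsilon_\gamma=1$, $\epsilon_Z=0.766$ and $\epsilon_W=0.674$. In the $\nu W$ channel, Eq. (9) determines $m$ and $y$ from the $W$ momentum alone.

We impose the window $|m^2-M^2|<2\delta M^2$, which is $|m-M|<\delta M$ to first order in $\delta$. It contains a fraction $w=(2/\pi)\arctan(2\delta M/\Gamma)$ of the Breit-Wigner peak and spans $\Delta x/x=4\delta$. Equations (5) and (10) give the signal and background yields

$$
S_V=N_0\,w\,\epsilon_VR_VA_V,\qquad B_V=N_0\,\frac\alpha\pi\,\frac{\Lambda^2}{M^2}\,4\delta\,\kappa\,\epsilon_VC_V.\tag{12}
$$

Here $\kappa\simeq1$ is the mean of $\phi(x)/x^2$ over the window divided by its central value. Apart from $\kappa$, the ratio $S_V/B_V$ is independent of the proton structure and of the collider.

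Three tree-level effects are omitted from Eq. (12). Their sizes are as follows.

1. **Interference with the continuum.** This is odd in $\hat s-M^2$ and cancels in a symmetric window, up to the slope $k=|d\ln\phi/d\ln x|$. Relative to the signal the remainder is about $(2/\pi)\alpha Fk\delta$, with an extra factor $(1-y)/y\le4$ for $\nu W$. At the limits below $k\delta\lesssim0.25$, so it is less than 2%.
2. **$Z$ exchange.** Its interference with photon exchange carries a factor $Q^2/(Q^2+m_Z^2)$. The integral of this factor over $\ln Q^2$ is 0.32, against 6.9 for the photon term, so it corrects the inelastic part by several percent.
3. **Emission of the hard boson from the proton side.** This amplitude has no $1/Q^2$ pole. Its relative contribution is of order $Q^2/(y^3\hat s)$, the usual ratio of virtual Compton to Bethe-Heitler scattering. Averaging over $y>0.05$ and $\ln Q^2$ gives a correction of order $Q_1^2/(0.05^2M^2\ln10^3)$, about 1% at $M=4.4$ TeV and smaller above. It is negligible for elastic events.

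The third contribution grows with the recoil, so vetoing hard jets also improves the purity of the sample.

We use the two selections in Table IV. At all the mass limits below they correspond to $p_T>750$ GeV and $|\eta|<3.6$.

**Table IV.** The discovery cuts.

| Selection | Channel | Range of $y$ | $\delta$ | $A_V$ | $C_V$ |
|---|---|---|---|---|---|
| I | $\mu\gamma$ | 0.05–0.6 | $2\Gamma/M$ | 0.7425 | 1.236 |
| I | $\mu Z$ | 0.05–0.6 | $2\Gamma/M$ | 0.7425 | 0.439 |
| I | $\nu W$ | 0.4–0.9 | $2\Gamma/M$ | 0.35 | 0.771 |
| II | $\mu\gamma$ | 0.05–0.8 | 0.03 | 0.8625 | 1.989 |
| II | $\mu Z$ | 0.05–0.8 | 0.03 | 0.8625 | 0.707 |
| II | $\nu W$ | 0.2–0.9 | 0.05 | 0.63 | 3.779 |

**The criterion of the earlier study.** Selection I uses the window $M\pm2\Gamma$ and the significance $SS=S/\sqrt B$ of Ref. [6]. Then $w=0.844$ and $4\delta\Lambda^2/M^2=2\alpha F$, and $\kappa=1$ to within about 3%. Adding the independent channels in quadrature, Eq. (12) gives

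$$
SS^2=\frac{\pi^2w^2}{F}\,\frac{L\,\phi(x)}{\Lambda^2}\sum_VK_V,\qquad K_V=\frac{\epsilon_VR_V^2A_V^2}{C_V}.\tag{13}
$$

The fine-structure constant has cancelled. With $L$ in fb$^{-1}$ and $\Lambda$ in TeV, the prefactor $\pi^2w^2/F$ becomes $7.636\times10^5$. Table IV gives

$$
K_\gamma=0.0347,\qquad K_Z=0.0127,\qquad K_W=0.0394.
$$

As an example, at μ1500-SPPC2 with $\Lambda=100$ TeV we have $SS^2=283.5\,\phi$. The condition $SS=5$ gives $\phi=0.0882$, hence $x=0.558$ and $M=15.1$ TeV. The other cases are in Table V.

These limits can be compared directly with Ref. [6], but they are only a figure of merit. In the $\mu\gamma$ channel $S/B\simeq1.2\times10^3$, so $SS=5$ corresponds to 0.02 signal events. Moreover, for $\Lambda=100$ TeV the window is unresolvable, since $\Gamma=0.2$ GeV at $M=6.7$ TeV. The latter reservation applies equally to Ref. [6].

**The Poisson criterion.** For a physical reach we require a local background probability below $2.87\times10^{-7}$ in at least half of all experiments [14]. Let

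$$
P_n(\lambda)=1-e^{-\lambda}\sum_{j<n}\frac{\lambda^j}{j!}.
$$

We need an integer $n$ with $P_n(B)\le2.87\times10^{-7}$ and $P_n(S+B)\ge1/2$. Either of the following is sufficient:

$$
n=3:\ \ B\le0.012,\ \ S\ge2.674;\qquad\quad n=4:\ \ B\le0.051,\ \ S\ge3.672.\tag{14}
$$

For $\Lambda=M$ we use selection II, for which $w=0.931$ at $\delta=0.03$ and $w=0.958$ at $\delta=0.05$. Simpson's rule applied to Table III gives $\kappa=1.07$ in the least favourable case, $x=0.49$ and $\delta=0.05$. We take $\kappa=1.1$ in every channel. Summing Eq. (12),

$$
S=(0.224+0.071+0.247)\,N_0\simeq0.541\,N_0,\qquad B=2.08\times10^{-3}\,N_0.\tag{15}
$$

At $N_0=4.94$ the signal reaches the $n=3$ threshold, while $B=0.0103$ and $P_3(B)=1.8\times10^{-7}$. By Eq. (5), the discovery limit is the solution of

$$
\frac{\phi(x)}{x}=0.0379\;\frac{s/\text{TeV}^2}{L/\text{fb}^{-1}}.\tag{16}
$$

The four colliders give $x=0.425$, 0.441, 0.346 and 0.490, or $M=6.7$, 9.5, 8.6 and 14.1 TeV. At lower masses the rate is larger, and the cuts can be tightened to keep Eq. (14) satisfied.

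As in Ref. [6], we have not included radiative corrections, detector response or misidentified objects. In particular, the hadronic channels need boson tagging and a veto on additional hadronic activity to reject deep-inelastic scattering, and we have not calculated that rejection. Table VI shows the dependence on these assumptions through three variations:

- **(a)** Only the $\mu\gamma$ channel is used. Then $n=3$, $N_0=11.9$ and $B=0.007$.
- **(b)** All channels are used and the background is tripled. Then $n=4$, $N_0=6.78$ and $B=0.042$.
- **(c)** The background is tripled and half of all events are lost. Then $n=4$, $N_0=13.6$ and $B=0.042$.

For $\Lambda\gg M$ the ratio $S/B$ in a fixed window falls as $M^2/\Lambda^2$, and a narrower window is needed. In the $\mu\gamma$ and $\mu Z$ channels, Eq. (9) gives

$$
m=2E_\mu\,e^{(\eta_l+\eta_V)/2},
$$

which requires only angles, as in the double-angle method used at HERA. We assume that this permits $\delta=0.005$, for which $\kappa=1$, and keep the $y$ range of selection II.

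Consider $M=6.7$ TeV at μ1500-SPPC2, where $\phi=2.89$. Equation (12), summed over these two channels, gives

$$
S=119\,w\,\frac{L}{\Lambda^2},\qquad B=9.86\times10^{-4}\,L,\tag{17}
$$

with $L$ in fb$^{-1}$ and $\Lambda$ in TeV. At the nominal luminosity $B=0.042$, and the $n=4$ condition holds up to $\Lambda=37$ TeV. Reaching $\Lambda=100$ TeV takes about 600 fb$^{-1}$. Then $S=7.13$ and $B=0.59$, so that $P_8(B)=2.2\times10^{-7}$ and $P_8(S+B)>1/2$.

## V. CONCLUSION

We have derived the leading-order reach of the SPPC-based muon-proton colliders for excited muons produced on quasi-real photons. Table V compares it with Ref. [6] for the same model, luminosities, mass window and significance formula.

**Table V.** Mass limits in TeV for $S/\sqrt B=5$ in the window $M\pm2\Gamma$. The $2\sigma$ limits of Ref. [6] are in parentheses.

| Collider | $\Lambda$ | Ref. [6] | $\mu\gamma$, elastic only | $\mu\gamma$ | All channels |
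|---|---|---|---|---|---|
| μ750-SPPC1 | $M$ | 6.6 (7.4) | 8.5 | 8.6 | **8.9** |
| μ750-SPPC2 | $M$ | 8.7 (10.6) | 11.8 | 12.0 | **12.3** |
| μ1500-SPPC1 | $M$ | 7.2 (9.0) | 11.6 | 11.8 | **12.2** |
| μ1500-SPPC2 | $M$ | 11.1 (13.2) | 17.1 | 17.2 | **17.7** |
| μ750-SPPC1 | 100 TeV | 2.78 (4.01) | 3.5 | 4.4 | **5.8** |
| μ750-SPPC2 | 100 TeV | 3.9 (6.5) | 6.8 | 7.9 | **9.4** |
| μ1500-SPPC1 | 100 TeV | 3.1 (5.0) | 4.6 | 6.0 | **8.1** |
| μ1500-SPPC2 | 100 TeV | 6.7 (8.7) | 12.9 | 13.8 | **15.1** |

The limits at $\Lambda=100$ TeV more than double, and every combined $5\sigma$ limit exceeds the earlier $2\sigma$ limit. Elastic $\mu\gamma$ events alone improve all eight discovery limits, with the proton form factors as the only hadronic input. The 20% flux uncertainty changes the combined limits by at most about 5%.

The Poisson limits in Table VI are the ones we regard as the physical discovery reach.

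**Table VI.** Mass limits in TeV for a Poisson $5\sigma$ discovery with $\Lambda=M$.

| Collider | Ref. [6], $S/\sqrt B$ | This work | (a) | (b) | (c) |
|---|---|---|---|---|---|
| μ750-SPPC1 | 6.6 | **6.7** | 6.0 | 6.5 | 5.9 |
| μ750-SPPC2 | 8.7 | **9.5** | 8.5 | 9.2 | 8.4 |
| μ1500-SPPC1 | 7.2 | **8.6** | 7.5 | 8.2 | 7.3 |
| μ1500-SPPC2 | 11.1 | **14.1** | 12.9 | 13.7 | 12.7 |

The flux uncertainty on these masses is about 3%. Under this stricter test the first collider matches its earlier limit, and the other three exceed theirs by 9%, 19% and 27%. At μ1500-SPPC2 the gain is at least 1.6 TeV in every variation.

The formulas also apply to the two FCC-based colliders with TeV-scale muon beams, at $\sqrt s=12.2$ and 17.3 TeV. We take 5 fb$^{-1}$, which is $10^7$ s at the luminosity of Ref. [5]. For $\Lambda=M$, Eq. (16) gives Poisson limits of 7.6 and 9.7 TeV, compared with 5.95 and 7.54 TeV in that work. For $\Lambda=100$ TeV, Eq. (13) gives 6.8 and 9.6 TeV, compared with 5.83 and 7.48 TeV. This last comparison is less direct, because Ref. [5] does not state its mass window.
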